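# A short proof of Shpilrain's theorem on automorphisms of one-relator groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shpilrain's theorem says that, for certain small cancellation one-relator groups $F/R$, an automorphism of $F$ inducing the identity on $F/R$ is conjugation by an element of $R$. We derive it from Whitehead's cut-vertex lemma and one Euler characteristic count. The same proof works for any number of relators, under the non-metric condition $C(6)$.

## 1. Introduction

Let $F$ be free on $X=\{x_1,\dots,x_n\}$ and let $R$ be a normal subgroup. Let $\mathrm{Stab}(R)$ be the stabilizer of $R$ in $\mathrm{Aut}(F)$, and let $\rho:\mathrm{Stab}(R)\to\mathrm{Aut}(F/R)$ be the natural map. Its kernel contains the group $\mathrm{Inn}_R$ of conjugations by elements of $R$.

The *Whitehead graph* $\mathrm{Wh}(u)$ of a reduced word $u$ has vertex set $X^{\pm1}$ and an edge $\{a,b^{-1}\}$ for each two-letter subword $ab$ of $u$. If $w$ is cyclically reduced, $\overline w$ denotes the cyclic word, and $\mathrm{Wh}(\overline w)$ also has the edge given by the last and first letters. A graph is *2-connected* if it is connected and has no cut vertex.

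**Theorem 1** (Shpilrain [Sh, Theorem 1.1]). *Let $n\ge3$, and let $R$ be the normal closure of a cyclically reduced word $r$ satisfying $C'(\lambda)$, where $\lambda\le1/6$. Suppose that every subword of length at least $(1-3\lambda)|r|$ of every cyclic permutation of $r$ has 2-connected Whitehead graph. Then $\ker\rho=\mathrm{Inn}_R$.*

### Previous work

The only earlier proof I know is Shpilrain's. It quotes three results: Whitehead's lemma, Greendlinger's lemma, and the theorem that one-relator groups on at least three generators have trivial centre. It then treats several cases of cancellation in the words $\varphi(x_i)$, composing $\varphi\in\ker\rho$ with auxiliary Nielsen automorphisms.

Its last case needs more argument than is given in the arXiv version. There $\varphi(x_i)=gw_ig^{-1}$ for a common $g$, and it is asserted that $w_i\in x_iR$. What is known at that point is $w_i\in g^{-1}x_igR$. The assertion thus amounts to saying that $gR$ is central, which has not been shown.

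For generic relators more is known. Kapovich, Schupp and Shpilrain [KSS] proved that a generic conjugacy class has trivial stabilizer in $\mathrm{Out}(F)$ and that generic one-relator groups are complete. Kapovich [K] extends completeness to several relators. These results do not imply Theorem 1, which covers relators such as $(x_1^2\cdots x_n^2)^2$.

### What is new

We keep the observation, credited in [Sh] to E. Turner, that a large part of a relator cannot occur in a cyclically reduced primitive word. The rest of the proof is replaced by two steps.

1. A count in a van Kampen diagram with one extra face, labelled $x_i$, gives $\varphi(x_i)=s_ix_is_i^{-1}$ with $s_i\in R$.
2. The word $s_i^{-1}s_j$ occurs in a cyclically reduced element of a rank-two free factor. This forces $s_i=s_j$.

The cancellation cases, the auxiliary automorphisms and the theorem on centres all disappear. Greendlinger's lemma is not assumed either, since it follows from the count in three lines. The only inputs are the lemmas of Whitehead and van Kampen, and short proofs of both are included in an appendix.

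The argument proves a more general statement. Let $\mathcal R$ be a set of nonempty cyclically reduced words, called *relators*, closed under inversion and cyclic permutation. Let $R$ be its normal closure. A *piece* is a nonempty common prefix of two distinct relators. Condition $C(6)$ says that no relator is a concatenation of fewer than six pieces. Condition $C'(\lambda)$ says that every piece in a relator $r$ is shorter than $\lambda|r|$.

Call a word $s$ **long** if some relator is a concatenation $sp_1\cdots p_k$, where $0\le k\le3$ and the $p_i$ are pieces. Inverses of pieces are pieces, so inverses of long words are long.

**Theorem 2.** *Let $n\ge3$. Suppose that $\mathcal R$ satisfies $C(6)$ and that every long word has 2-connected Whitehead graph. Then every $\varphi\in\mathrm{Aut}(F)$ with $\varphi(x_i)\in x_iR$ for all $i$ is conjugation by an element of $R$.*

Theorem 1 is a special case. Indeed, $C'(\lambda)$ with $\lambda\le1/6$ implies $C(6)$, long words then have length at least $(1-3\lambda)|r|$, and $\mathrm{Wh}(s^{-1})=\mathrm{Wh}(s)$.

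## 2. Two classical lemmas

**Whitehead's lemma** ([W], [St]; see also [HW]). *Let $n\ge2$. If a nonempty cyclically reduced word $w$ lies in a proper free factor of $F$, then $\mathrm{Wh}(\overline w)$ is not 2-connected.*

A *circuit* in a graph is a nontrivial closed edge path with no backtracking, even when read cyclically.

**Van Kampen's lemma** (cf. [LS, V.1–V.2]). *Let $\omega,\gamma_1,\dots,\gamma_m$ be circuits in a connected graph $\Gamma$. Suppose that $\omega$ is freely homotopic to a product of conjugates of the $\gamma_i$, one of each. Then there is a finite connected plane graph $M$, with a map to $\Gamma$ sending edges to edges, such that:*

- *the outer boundary of $M$ reads $\omega$;*
- *each bounded face reads some $\gamma_i$, and each index $i$ is used at most once;*
- *$M$ is reduced: if an edge has a bounded face on each side, then the two boundary paths starting along that edge, in the same direction, map to different paths in $\Gamma$.*

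## 3. The count

The method in this section is the curvature count of Lyndon and Schupp [LS, Chapter V], written with corner weights as in [MW].

**Proposition.** *Suppose that $\mathcal R$ satisfies $C(6)$ and that every letter occurring in a relator is a piece. Let $x\in X$ and $1\ne u\in xR$. Write $u=cwc^{-1}$ with $w$ cyclically reduced. If $\overline w$ has no long subword, then $u=sxs^{-1}$ for some $s\in R$.*

*Proof.* Let $\Gamma$ be the Schreier graph of the subgroup $H=R\langle x\rangle$. Its vertices are the cosets $Hg$, with an edge labelled $a$ from $Hg$ to $Hga$ for each $a\in X$. Every relator reads a circuit at every vertex. The letter $x$ reads a loop $\ell$ at $H$, and $w$ reads a circuit $\omega$ at $Hc$.

Now $u$ is $x$ times a product of conjugates of relators. Van Kampen's lemma therefore gives a reduced diagram $M$ for $\omega$ whose bounded faces all read relators, except for at most one, which reads $\ell$. Since circuits do not backtrack, $M$ has no vertex of degree 1.

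Suppose that $M$ is a circle. Its bounded face cannot read a relator, because relators are long. Hence $\omega=\ell$, that is, $w=x$ and $c\in H$. Writing $c=sx^k$ with $s\in R$, we get $u=sxs^{-1}$, as required.

Suppose that $M$ is not a circle. Erase its vertices of degree 2, and call the resulting edges *arcs*. The *sides* of a face are the arcs on its boundary, counted with multiplicity. A side is *outer* if it borders the outer face. An outer side of a bounded face reads a subword of $\overline w^{\,\pm1}$, so its label is not long. Every other side of a relator face reads a piece, either because $M$ is reduced or because its label is $x^{\pm1}$.

Consider a vertex, of degree $d\ge3$, at which the outer face has $k$ corners. Give each of the other $d-k$ corners the weight

$$
\tfrac16\ \text{ if }k=0,\qquad \tfrac14\ \text{ if }k=1,\qquad \tfrac12\ \text{ if }k\ge2.
$$

In each case the weights at the vertex sum to at most $d/2-1$. If $M$ has $f$ bounded faces, Euler's formula gives

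$$
\text{total weight}\ \le\ \#\text{arcs}-\#\text{vertices}\ =\ f-1. \tag{1}
$$

On the other hand, the corners of each relator face weigh at least 1 in total.

- With no outer side, the face has at least six corners, by $C(6)$.
- With exactly one outer side, it has at least four other sides, since the outer side is not long. Its weight is at least $2\cdot\frac14+3\cdot\frac16=1$.
- With two or more outer sides, each of the at least four ends of these sides contributes at least $\frac14$. Here a corner shared by two such ends has $k\ge2$, and so weighs $\frac12$.

The face reading $\ell$, if present, has positive weight. So the total weight exceeds $f-1$, contradicting (1). ∎

**Corollary** (Greendlinger's lemma). *Under the same hypotheses on $\mathcal R$, every nonempty reduced word $s\in R$ has a long subword.*

*Proof.* Add a new letter $t$ to $X$. The word $ts$ is cyclically reduced and is not conjugate to $t$ in the enlarged free group. By the Proposition, $\overline{ts}$ has a long subword. That subword does not involve $t$, so it lies in $s$. ∎

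## 4. Proof of Theorem 2

Every relator $r$ is long, so each vertex $a$ of $\mathrm{Wh}(r)$ has two distinct neighbours $b^{-1},c^{-1}$. Then $ab$ and $ac$ begin distinct relators, so $a$ is a piece. Thus Section 3 applies.

Adding edges to a 2-connected graph keeps it 2-connected. Whitehead's lemma therefore gives:

> $(*)$ If a cyclically reduced word $w$ lies in a proper free factor of $F$, then $\overline w$ has no long subword.

**Step 1.** The element $\varphi(x_i)\in x_iR$ is primitive, and so is its cyclic reduction. By $(*)$ and the Proposition,

$$
\varphi(x_i)=s_ix_is_i^{-1}\qquad\text{for some } s_i\in R.
$$

**Step 2.** Let $i\ne j$. Write $s=s_i^{-1}s_j\in R$ as a reduced word $x_i^a\,h\,x_j^b$, where the possibly empty word $h$ neither begins with $x_i^{\pm1}$ nor ends with $x_j^{\pm1}$. Put $A=a$ if $a\neq0$ and $A=1$ otherwise, and define $B$ from $b$ in the same way. Then

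$$
w=x_i^A\,h\,x_j^B\,h^{-1}
$$

is cyclically reduced and contains $s$ as a subword. Moreover,

$$
\varphi(x_i^Ax_j^B)=(s_ix_i^a)\,w\,(s_ix_i^a)^{-1}.
$$

So $w$ lies in a conjugate of $\varphi(\langle x_i,x_j\rangle)$, which is a proper free factor because $n\ge3$. By $(*)$, $s$ has no long subword. By the Corollary, $s=1$.

Hence all the $s_i$ are equal, and $\varphi$ is conjugation by $s_1\in R$. This proves Theorem 2, and with it Theorem 1. ∎

## Appendix. Proofs of the classical lemmas

Nothing in this appendix is claimed as new. The first proof combines an extremal argument like that of Dicks [D] with the use of ends, as in Cashen and Macura [CM]. The second is the standard transversality argument.

### Whitehead's lemma

Choose a basis $Y$ of $F$ and $y\in Y$ with $w\in\langle Y\setminus\{y\}\rangle$. The Cayley trees of $X$ and $Y$ have the same compact space of ends $\partial F$. Deleting one $y$-edge from the $Y$-tree splits $\partial F$ into two nonempty clopen sets. Colour them red and blue.

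For each $g\in F$, the vertices $gw^k$, $k\in\mathbb Z$, are joined in the $Y$-tree by paths with no $y$-edges. So the ends $gw^{\infty}$ and $gw^{-\infty}$ have the same colour. In the $X$-tree, these are the two ends of $gL$, where $L$ is the axis of $w$.

View ends as infinite reduced $X$-words. Call a finite reduced word *mixed* if it is a prefix of ends of both colours. The empty word is mixed. By compactness, the colour of an end is determined by a prefix of bounded length, so there is a longest mixed word $v$.

For each letter $a$ such that $va^{-1}$ is reduced, give $a$ the common colour of the ends beginning with $va^{-1}$. At most one letter is left uncoloured. Both colours occur, because $v$ is mixed.

If $ab$ gives an edge $\{a,b^{-1}\}$ of $\mathrm{Wh}(\overline w)$, then some translate of $L$ passes through $va^{-1},v,vb$. So $a$ and $b^{-1}$ cannot have different colours. Deleting the uncoloured vertex, if there is one, therefore leaves a disconnected graph. ∎

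### Van Kampen's lemma

The hypothesis gives a map $\theta$ from a disc with holes to $\Gamma$, under which the outer boundary reads $\omega$ and the holes read the $\gamma_i$, all anticlockwise. Among such maps, allowing any sublist of $\gamma_1,\dots,\gamma_m$, choose one with the fewest holes.

Make $\theta$ transverse to the midpoints of the edges of $\Gamma$. Their preimage consists of disjoint circles, which we ignore, and arcs, which pair off the edges of the boundary circuits. Shrink each boundary circle to a point. The arcs become the edges of a graph on the sphere. Take the component containing the point that came from the outer boundary. Let $M$ be its dual, with the face dual to that point as the outer face.

Each edge of $M$ crosses one arc. Map it to the corresponding edge of $\Gamma$, in the direction given by $\theta$. Each face of $M$ then reads the corresponding circuit. Since circuits are closed paths, this map on edges is consistent at every corner, and hence at every vertex.

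Suppose that some edge violates reducedness. Its two faces are distinct, because no nontrivial element of a free group is conjugate to its inverse. So the dual arc joins two different holes. The boundary of a thin neighbourhood of this arc and these holes maps to a loop homotopic to one of the form $\gamma\gamma^{-1}$. Filling it with a null-homotopy removes both holes, contrary to minimality. ∎
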